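\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\title[Lebesgue points of solutions with finite entropy production]{On the Lebesgue points of solutions to scalar conservation laws with finite entropy production: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marconi proved that, under a power-type nonlinearity condition on the flux, the non Lebesgue points of a bounded solution with finite entropy production to
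\begin{equation*}
\partial_t u+\Div_x F(u)=0 \quad \mbox{in }(0,T)\times \R^d
\end{equation*}
form a set of Hausdorff dimension at most $d$. We give a short, self-contained proof of this theorem, for general quasi-solutions. It needs neither the kinetic defect measure nor the structure theorem of De Lellis, Otto and Westdickenberg. It also shows that $u$ lies locally in the Besov space $B^{1/p}_{p,\infty}$ for all large $p$.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the fine properties of bounded weak solutions to
\begin{equation}\label{E_CL}
\partial_t u+\Div_x F(u)=0 \qquad \mbox{in }(0,T)\times\R^d,
\end{equation}
where $F\in C^2(\R,\R^d)$. Such a solution has \emph{finite entropy production} if, for every convex $\eta\in C^2(\R)$ and $Q$ with $Q'=\eta'F'$, the distribution
\begin{equation}\label{E_prod}
\partial_t\eta(u)+\Div_x Q(u)
\end{equation}
is a locally finite measure. The entropy solutions of \cite{Kru} are those for which all these measures are nonpositive. Measures without a sign appear, for instance, in the theory of large deviations \cite{BBMN}.

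These solutions need not have bounded variation, but for a genuinely nonlinear flux they resemble $BV$ functions. De Lellis, Otto and Westdickenberg \cite{DOW} found a $d$-rectifiable jump set outside of which $u$ has vanishing mean oscillation. This property is weaker than being a Lebesgue point, because the averages of $u$ on small balls may fail to converge. For entropy solutions the gap was closed by Silvestre \cite{Sil}, who proved continuity outside the jump set under a power-type nonlinearity condition. Without the sign condition, Lamy and Otto \cite{LO} showed that for the Burgers equation the non Lebesgue points have dimension at most $1$. The result in every dimension is due to Marconi \cite{Mar}.

\begin{theorem}[Marconi]\label{T_main}
Let $u$ be a weak solution to \eqref{E_CL} with finite entropy production and with values in $[a,b]$, where $a<b$. Suppose that there are $\alpha\in(0,1]$ and $C_0>0$ such that
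\begin{equation*}
\mathscr L^1\big(\{v\in[a,b]:|\tau+F'(v)\cdot\xi|<\kappa\}\big)\le C_0\kappa^\alpha
\end{equation*}
for all unit vectors $(\tau,\xi)\in\R\times\R^d$ and all $\kappa>0$. Then the non Lebesgue points of $u$ form a set of Hausdorff dimension at most $d$.
\end{theorem}

Our purpose is to give a simpler proof. Like \cite{Mar}, we work in the larger class of quasi-solutions (Theorem \ref{T_quasi}). The proof goes through the following regularity statement.

\begin{theorem}\label{T_Besov}
Under the hypotheses of Theorem \ref{T_main}, $u\in B^{1/p}_{p,\infty,\mathrm{loc}}((0,T)\times\R^d)$ for every $p\in(3+3/\alpha,\infty)$.
\end{theorem}

For $d=1$ and a uniformly convex flux, Golse and Perthame \cite{GP} obtained this regularity with $p=3$, so our range of $p$ is not optimal. We are not aware of an earlier proof for $d\ge2$. The value of $p$ is irrelevant for Theorem \ref{T_main}: the non Lebesgue points of any function in $B^{1/p}_{p,\infty}$ have codimension at least one. This use of Besov regularity was pointed out for the eikonal equation by Lamy and Marconi \cite{LM}; see \cite{HP} for an account of their remark and for a general theorem in metric spaces. We include the short proof of the case we need.

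Let us compare the two arguments, using the numbering of the 2019 preprint of \cite{Mar}. There, the kinetic formulation of \cite{LPT,DOW} is used to compare the subgraph of $u$ with its free transport (Theorem 3.1). Two balls are joined by a polygonal line whose sides have the characteristic directions of increasing levels of $u$. If the averages of $u$ on the balls differ, one of the sides produces a cylinder where the subgraph and its transport differ, and a test function fitted to this cylinder detects entropy production (Lemmas 4.2 and 4.3, Proposition 4.4). This controls only the averages of $u$. The vanishing mean oscillation theorem of \cite{DOW}, which rests on a classification of blow-ups, is then needed to conclude.

We keep the geometric idea of \cite{Mar}: move in characteristic directions while raising the level, and use that superlevel sets are nested. Two changes shorten the proof.
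\begin{enumerate}
\item We smooth the indicator function of the subgraph at the outset and replace the polygonal line with a $C^1$ curve parametrized by the level. The comparison of two averages then amounts to differentiating one smooth function along one curve.
\item We estimate the error in $L^1$ over all positions of the curve, rather than at a fixed point. The resulting bound can be summed over dyadic scales, so it controls $u$ itself and not only its averages. The structure theorem of \cite{DOW} is therefore no longer needed.
\end{enumerate}
Beyond basic measure theory, the only results we use without proof are the closed graph theorem and the Vitali covering lemma. The other results of \cite{Mar}, namely the pointwise criterion for Lebesgue points in terms of the defect measure and the Lagrangian representation, are neither used nor reproved here.

{\bf Structure of the paper.} Section \ref{S_prel} fixes the setting and contains two elementary lemmas. The main estimate is proved in Section \ref{S_est}. In Section \ref{S_struct} we derive from it Theorems \ref{T_Besov} and \ref{T_main}.

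\section{Setting and preliminaries}\label{S_prel}
From now on time is treated as one of the coordinates: $\Omega\subset\R^n$ is open and $f\in C^2([0,1],\R^n)$. We write $\|\mu\|$ for the total variation on $\R^n$ of a measure $\mu$, and
\begin{equation*}
t_+:=\max\{t,0\},\qquad \Delta_zg(x):=g(x+z)-g(x),\qquad (g)_B:=\fint_Bg .
\end{equation*}
A point $x$ is a \emph{Lebesgue point} of $g$ if $\fint_{B_r(x)}|g-\ell|\to0$ as $r\to0$ for some $\ell\in\R$.

\subsection{Quasi-solutions}
For $\eta\in C^2([0,1])$ set
\begin{equation*}
q_\eta(s):=\int_0^s\eta'(w)f'(w)\,dw,\qquad s\in[0,1].
\end{equation*}

\begin{definition}\label{D_quasi}
A measurable function $u:\Omega\to[0,1]$ is a \emph{quasi-solution} if $\Div q_\eta(u)$ is a locally finite measure in $\Omega$ for every convex $\eta\in C^2([0,1])$.
\end{definition}

\begin{remark}\label{R_quasi}
The quasi-solutions of \cite{DOW,Mar} satisfy this condition for nonsmooth convex entropies as well, so they are included. The solutions in Theorem \ref{T_main} are also included, after a change of variables. Take $n=d+1$ and $\Omega=(0,T)\times\R^d$, replace $u$ with $\hat u:=(u-a)/(b-a)$, and choose $f$ with
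\begin{equation*}
f'(v)=\big(1,F'(a+(b-a)v)\big).
\end{equation*}
Then $\Div q_\eta(\hat u)$ is the distribution \eqref{E_prod} for any convex $C^2$ extension of $s\mapsto\eta((s-a)/(b-a))$ to $\R$. The hypothesis on $F$ becomes Assumption \ref{A_f} below.
\end{remark}

The first lemma localizes $u$ and makes Definition \ref{D_quasi} quantitative. Uniform boundedness arguments of this kind are standard in the subject; see for example \cite[Section 2]{AMT}.

\begin{lemma}\label{L_loc}
Let $u$ be a quasi-solution and let $B$ be an open ball with $\overline B\subset\Omega$. Set $\tilde u:=u$ in $B$ and $\tilde u:=0$ in $\R^n\setminus B$. Then there is $K>0$ such that
\begin{equation}\label{E_K}
\|\Div q_\eta(\tilde u)\|\le K\|\eta\|_{C^2([0,1])}\qquad\mbox{for every }\eta\in C^2([0,1]).
\end{equation}
\end{lemma}
\begin{proof}
Every $\eta\in C^2([0,1])$ is a difference of two convex $C^2$ functions, so $\Div q_\eta(u)$ is a finite measure on $B$. Take $\zeta_k\in C_c^\infty(B;[0,1])$ with $\zeta_k\to1$ pointwise in $B$ and $\sup_k\|\nabla\zeta_k\|_{L^1}<\infty$. The measures
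\begin{equation*}
\Div\big(\zeta_kq_\eta(u)\big)=\zeta_k\Div q_\eta(u)+\nabla\zeta_k\cdot q_\eta(u)
\end{equation*}
have total variation bounded uniformly in $k$. Since $q_\eta(0)=0$, they converge to $\Div q_\eta(\tilde u)$ in $\mathcal D'(\R^n)$. Hence $\eta\mapsto\Div q_\eta(\tilde u)$ is a linear map from $C^2([0,1])$ to the Banach space of finite measures on $\R^n$. It is continuous with values in $\mathcal D'(\R^n)$, so its graph is closed. The closed graph theorem gives \eqref{E_K}.
\end{proof}

\subsection{Nonlinearity of the flux}
The following condition is in force in the rest of the paper.

\begin{assumption}\label{A_f}
There are $\alpha\in(0,1]$ and $C_0>0$ such that, for all unit vectors $\xi\in\R^n$ and all $\kappa>0$,
\begin{equation*}
\mathscr L^1\big(\{v\in[0,1]:|f'(v)\cdot\xi|<\kappa\}\big)\le C_0\kappa^\alpha .
\end{equation*}
\end{assumption}

It is used only in the next lemma, which writes any vector as a superposition of the characteristic directions of a short range of levels. This is a continuous counterpart of \cite[Lemma 4.2]{Mar}. The formula for $\sigma$ is the classical one from linear control theory, based on the controllability Gramian.

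\begin{lemma}\label{L_curve}
Let $I\subset[0,1]$ be a closed interval of length $h>0$ and let $z\in\R^n$. There is a continuous function $\sigma:I\to\R$ such that
\begin{equation*}
\int_I\sigma(v)f'(v)\,dv=z\qquad\mbox{and}\qquad\int_I|\sigma(v)|\,dv\le\sqrt2\,(2C_0)^{1/\alpha}\,|z|\,h^{-1/\alpha}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\kappa:=(h/(2C_0))^{1/\alpha}$ and consider the symmetric matrix $A:=\int_If'\otimes f'\,dv$. For every unit vector $\xi$ we have $|f'\cdot\xi|\ge\kappa$ on a subset of $I$ of measure at least $h/2$, so $\xi\cdot A\xi\ge h\kappa^2/2$. Set $\sigma(v):=f'(v)\cdot A^{-1}z$. Then $\int_I\sigma f'=AA^{-1}z=z$, and
\begin{equation*}
\Big(\int_I|\sigma|\Big)^2\le h\int_I\sigma^2=h\,z\cdot A^{-1}z\le\frac{2|z|^2}{\kappa^2}.\qedhere
\end{equation*}
\end{proof}

\section{An estimate for averages}\label{S_est}
In this section $u:\R^n\to[0,1]$ is a compactly supported measurable function satisfying \eqref{E_K} in place of $\tilde u$. Fix a nonnegative $\rho\in C_c^\infty(B_1)$ with $\int\rho=1$ and set
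\begin{equation*}
\rho_r(x):=r^{-n}\rho(x/r),\qquad u_r:=u*\rho_r .
\end{equation*}
Fix also a smooth nondecreasing $H:\R\to[0,1]$ with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$. The constants $C,C_1,C_2$ depend only on $\rho$, $H$, $\alpha$, $C_0$, $\|f''\|_{L^\infty}$ and $K$.

\begin{proposition}\label{P_main}
There are $C_1\ge1$ and $C>0$ such that, for all $r>0$, $|z|\le2r$ and $h\in(0,1)$,
\begin{equation}\label{E_main}
\int_{\R^n}\big(|\Delta_zu_r(x)|-C_1h\big)_+\,dx\le C\,r\,h^{-2-3/\alpha}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\delta:=h^{1+1/\alpha}\le h$. For $v\in[0,1]$ define
\begin{equation*}
\eta_v(s):=H\Big(\frac{s-v}{\delta}\Big),\qquad q_v:=q_{\eta_v},\qquad m(x,v):=\big(\eta_v(u)*\rho_r\big)(x).
\end{equation*}
The function $m$ is smooth in $(x,v)$. Since $\eta_v(s)$ is nonincreasing in $v$, equals $1$ for $v\le s-\delta$ and vanishes for $v\ge s$, we have
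\begin{equation}\label{E_m}
0\le m\le1,\qquad\partial_vm\le0,\qquad u_r(x)-\delta\le\int_0^1m(x,v)\,dv\le u_r(x).
\end{equation}

\emph{Step 1: the derivative of $m$ in the direction $f'(v)$.}
Since $\eta_v(0)=0$, for $s\in[0,1]$ we can write
\begin{equation*}
e_v(s):=\eta_v(s)f'(v)-q_v(s)=\int_0^s\eta_v'(w)\big(f'(v)-f'(w)\big)\,dw .
\end{equation*}
The function $\eta_v'$ is nonnegative, supported in $[v,v+\delta]$ and has integral $1$ on $\R$. Hence $|e_v|\le\|f''\|_{L^\infty}\delta$. Now
\begin{equation*}
f'(v)\cdot\nabla_xm(\cdot,v)=\Div\big(e_v(u)*\rho_r\big)+\Div\big(q_v(u)*\rho_r\big).
\end{equation*}
The first term on the right is bounded by $\|e_v\|_{L^\infty}\|\nabla\rho_r\|_{L^1}\le C\delta/r$. Call $g(x,v)$ the absolute value of the second term, which is continuous in $(x,v)$. That term equals $(\Div q_v(u))*\rho_r$, and $\|\eta_v\|_{C^2}\le C\delta^{-2}$. By \eqref{E_K} we obtain, for every $v\in[0,1]$,
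\begin{equation}\label{E_dir}
|f'(v)\cdot\nabla_xm(x,v)|\le\frac{C\delta}r+g(x,v),\qquad\int_{\R^n}g(x,v)\,dx\le C\delta^{-2}.
\end{equation}

\emph{Step 2: integration along a curve.}
Fix $\bar v\in[0,1-h]$ and let $\sigma$ be given by Lemma \ref{L_curve} for $I=[\bar v,\bar v+h]$, so that $\int_I|\sigma|\le Crh^{-1/\alpha}$. The $C^1$ curve
\begin{equation*}
\gamma(v):=\int_{\bar v}^v\sigma(w)f'(w)\,dw,\qquad v\in I,
\end{equation*}
goes from $0$ to $z$. For every $x\in\R^n$, by $\partial_vm\le0$ and \eqref{E_dir},
\begin{equation*}
\begin{split}
\frac d{dv}\,m(x+\gamma(v),v)&=\big(\sigma(v)f'(v)\cdot\nabla_xm+\partial_vm\big)(x+\gamma(v),v)\\
&\le|\sigma(v)|\Big(\frac{C\delta}r+g(x+\gamma(v),v)\Big).
\end{split}
\end{equation*}
Integrating over $I$ and using $\delta h^{-1/\alpha}=h$, we get
\begin{equation*}
D(x,\bar v):=m(x+z,\bar v+h)-m(x,\bar v)\le C_2h+\int_I|\sigma(v)|\,g(x+\gamma(v),v)\,dv .
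\end{equation*}
Neither $\sigma$ nor $\gamma$ depends on $x$, so Fubini's theorem and \eqref{E_dir} give
\begin{equation}\label{E_D}
\int_{\R^n}\big(D(x,\bar v)-C_2h\big)_+\,dx\le C\,r\,h^{-1/\alpha}\delta^{-2}=C\,r\,h^{-2-3/\alpha}.
\end{equation}

\emph{Step 3: integration over the levels.}
By \eqref{E_m} and $\delta\le h$,
\begin{equation*}
\int_0^{1-h}D(x,\bar v)\,d\bar v=\int_h^1m(x+z,v)\,dv-\int_0^{1-h}m(x,v)\,dv\ge\Delta_zu_r(x)-2h .
\end{equation*}
With $C_1:=C_2+2$ it follows that
\begin{equation*}
\big(\Delta_zu_r(x)-C_1h\big)_+\le\int_0^{1-h}\big(D(x,\bar v)-C_2h\big)_+\,d\bar v .
\end{equation*}
Integrating in $x$ and using \eqref{E_D}, we obtain \eqref{E_main} with $\Delta_zu_r$ in place of $|\Delta_zu_r|$. The same bound holds for $-\Delta_zu_r$, because $-\Delta_zu_r(x)=\Delta_{-z}u_r(x+z)$. Adding the two bounds gives \eqref{E_main}.
\end{proof}

\section{Regularity and Lebesgue points of quasi-solutions}\label{S_struct}
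We first pass from the averages $u_r$ to $u$ itself. Constants may now depend also on $p$.

\begin{corollary}\label{C_Besov}
Let $u$ be as in Section \ref{S_est} and let $3+3/\alpha<p<\infty$. Then
\begin{equation}\label{E_Besov}
\int_{\R^n}|\Delta_zu|^p\,dx\le C|z|\qquad\mbox{for every }z\in\R^n.
\end{equation}
\end{corollary}
\begin{proof}
For $t\in[0,1]$ we have $t^p=p(p-1)\int_0^1(t-\tau)_+\tau^{p-2}\,d\tau$. Take $t=|\Delta_zu_r(x)|$, integrate in $x$ and apply \eqref{E_main} with $h=\tau/C_1$. Since $p-4-3/\alpha>-1$, this gives
\begin{equation}\label{E_Lp}
\|\Delta_zu_r\|_{L^p}^p\le Cr\int_0^1\tau^{p-4-3/\alpha}\,d\tau\le Cr\qquad\mbox{for }r>0,\ |z|\le2r .
\end{equation}
Next, $u_r*\rho_{2r}=u_{2r}*\rho_r$, and therefore
\begin{equation*}
u_{2r}-u_r=\int\rho_{2r}(y)\,\Delta_{-y}u_r\,dy-\int\rho_r(y)\,\Delta_{-y}u_{2r}\,dy .
\end{equation*}
Minkowski's inequality and \eqref{E_Lp} yield $\|u_{2r}-u_r\|_{L^p}\le Cr^{1/p}$ for all $r>0$. Since $u_{2^{-k}r}\to u$ in $L^p$ as $k\to\infty$, summing a geometric series gives $\|u-u_r\|_{L^p}\le Cr^{1/p}$. Finally, for $z\ne0$ and $r=|z|$,
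\begin{equation*}
\|\Delta_zu\|_{L^p}\le2\|u-u_r\|_{L^p}+\|\Delta_zu_r\|_{L^p}\le C|z|^{1/p}.\qedhere
\end{equation*}
\end{proof}

The last step does not involve the equation. It is a known property of Besov functions (see for example \cite[Theorem 1.7]{HP}), which we prove by the usual covering and Campanato arguments.

\begin{lemma}\label{L_Leb}
Let $1\le p<\infty$ and let $u\in L^p(\R^n)$ satisfy \eqref{E_Besov}. Then the non Lebesgue points of $u$ form a set of Hausdorff dimension at most $n-1$.
\end{lemma}
\begin{proof}
Fix $0<t<s<1$. By \eqref{E_Besov} and Fubini's theorem, the function
\begin{equation*}
G(y):=\int_{B_1}\frac{|\Delta_zu(y)|^p}{|z|^{n+s}}\,dz
\end{equation*}
belongs to $L^1(\R^n)$. Let
\begin{equation*}
E:=\Big\{x\in\R^n:\sup_{0<r\le1/2}r^{t-n}\int_{B_r(x)}G=\infty\Big\}.
\end{equation*}
Given $\lambda>0$, the Vitali covering lemma provides countably many disjoint balls $B_{r_i}(x_i)$ such that $\lambda r_i^{n-t}\le\int_{B_{r_i}(x_i)}G$ and $E\subset\bigcup_iB_{5r_i}(x_i)$. Thus $\sum_ir_i^{n-t}\le\|G\|_{L^1}/\lambda$. Letting $\lambda\to\infty$ we get $\mathscr H^{n-t}(E)=0$.

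Now let $x\notin E$ and write $B_r=B_r(x)$. For $0<r\le1/2$, by Jensen's inequality,
\begin{equation*}
\Big(\fint_{B_r}|u-(u)_{B_r}|\Big)^p\le\fint_{B_r}\fint_{B_r}|u(y')-u(y)|^p\,dy'\,dy\le\frac{(2r)^{n+s}}{|B_r|^2}\int_{B_r}G=O(r^{s-t}).
\end{equation*}
So $\fint_{B_r}|u-(u)_{B_r}|\le Mr^\beta$ for these $r$, where $\beta:=(s-t)/p>0$ and $M$ depends on $x$. In particular
\begin{equation*}
|(u)_{B_{r'}}-(u)_{B_r}|\le2^nMr^\beta\qquad\mbox{for }r/2\le r'\le r\le1/2 .
\end{equation*}
Summing over dyadic radii shows that $(u)_{B_r}$ has a limit $\ell$ as $r\to0$. Then $\fint_{B_r}|u-\ell|\le Mr^\beta+|(u)_{B_r}-\ell|\to0$, so $x$ is a Lebesgue point.

The non Lebesgue points are therefore $\mathscr H^{n-t}$-negligible for every $t\in(0,1)$, which proves the lemma.
\end{proof}

We can now prove the main result in its general form.

\begin{theorem}\label{T_quasi}
Let $f\in C^2([0,1],\R^n)$ satisfy Assumption \ref{A_f} and let $u$ be a quasi-solution in an open set $\Omega\subset\R^n$. Then
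\begin{enumerate}
\item $u\in B^{1/p}_{p,\infty,\mathrm{loc}}(\Omega)$ for every $p\in(3+3/\alpha,\infty)$;
\item the non Lebesgue points of $u$ form a set of Hausdorff dimension at most $n-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $B$ and $\tilde u$ be as in Lemma \ref{L_loc}. By Corollary \ref{C_Besov} the function $\tilde u\in L^p(\R^n)$ satisfies \eqref{E_Besov}, that is, $\tilde u\in B^{1/p}_{p,\infty}(\R^n)$. By Lemma \ref{L_Leb} its non Lebesgue points have dimension at most $n-1$. Both statements follow, since $u=\tilde u$ in $B$ and $\Omega$ is a countable union of such balls.
\end{proof}

Part (2) contains Theorem 4.7 of \cite{Mar}. By Remark \ref{R_quasi}, the case $n=d+1$ gives Theorems \ref{T_main} and \ref{T_Besov}.

\end{document}
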